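\documentclass[11pt,a4paper]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\MP}[1]{\mathcal{#1}}
\newcommand{\MLR}{\mathrm{MLR}}
\newcommand{\rd}{\mathrm{rd}}
\newcommand{\LAY}{\mathsf{LAY}}
\newcommand{\leqW}{\leq_{\mathrm{W}}}
\newcommand{\leqlex}{\leq_{\mathrm{lex}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Layerwise computability, concatenation, and compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
H\"olzl and Shafer proved that layerwise computability depends on the
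universal Martin-L\"of test used to define it: for some universal test, an
effectively measurable set fails to be layerwise decidable. Their proof builds
the test and the set together by diagonalizing against all Turing functionals.
We give a proof without diagonalization. The test consists of Ku\v{c}era's
concatenation powers of a prefix-free set, the set is a union of disjoint
cones, and the verification is one use of compactness. The same example yields
their theorems on non-optimal tests and on the test dependence of exact
layerwise computability. We also shorten their separation of layerwise
computability from Weihrauch reducibility to $\LAY$.
\end{abstract}

\maketitle

\section{Introduction}

Hoyrup and Rojas~\cite{HR} call a function \emph{layerwise computable} if its
value at a random sequence can be computed from that sequence and the index of
a component of a fixed Martin-L\"of test that the sequence avoids. Their test
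is \emph{optimal}, and with such a test every effectively measurable set is
layerwise decidable. Miyabe~\cite{Miyabe} showed that optimality is a stronger
requirement than \emph{universality}, which asks only that the test capture
every non-random sequence. H\"olzl and Shafer~\cite{HS} then showed that the
difference matters: there is a universal test for which some effectively
measurable set is not layerwise decidable.

This is Theorem~4.1 of~\cite{HS}. That paper does not single out a main
theorem, and we treat this one as such, since it answers the question of
whether layerwise computability depends on the test. The only earlier proof we
know is the original one. It waits for each Turing functional to converge on a
set of large measure, diagonalizes on a fresh small cone, and then thins out a
component of the test so that the cone is never covered. Our point is that no
test has to be built for the purpose. The following one, which comes from
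Ku\v{c}era's theorem on tails of random sequences~\cite{Kucera} (see also
\cite[Theorem~2.1]{BM}), already works.

\begin{Example}\label{ex-powers}
Take the component with index $1$ of any universal ML-test, and let $S$ be a
c.e.\ prefix-free set of strings generating it. So the open set $[S]$ contains
every non-random sequence and has measure at most $1/2$. Write $S^n$ for the
set of concatenations of $n$ members of $S$, and put
\[
\MP W_i=[S^{i+2}].
\]
These sets are nested and uniformly effectively open, and
$\lambda(\MP W_i)\leq\bigl(\sum_{\sigma\in S}2^{-|\sigma|}\bigr)^{i+2}
\leq 2^{-i-2}$. A non-random sequence begins with a member of $S$, and deleting
that member leaves a sequence that is again non-random. By iteration, a
non-random sequence lies in every $\MP W_i$. Thus $\MP W$ is a nested universal
ML-test.\qed
\end{Example}

In Section~\ref{sec-main}, we prove the theorem from one property of this
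example: the compact set $2^\omega\setminus\MP W_0$ meets each of the
infinitely many disjoint cones $[\sigma]$ with $\sigma\in S$. Beyond
Example~\ref{ex-powers}, the proof uses only the three textbook facts listed in
Section~\ref{sec-prelim}. It also shows that exact layerwise computability
depends on the test, for which~\cite{HS} has a second construction.

In Section~\ref{sec-nonoptimal}, we read off from the same example both
theorems of~\cite{HS} on inclusions between components of tests. In
Section~\ref{sec-LAY}, we reprove that Weihrauch reducibility to $\LAY$ is more
permissive than even exact layerwise computability. The main theorem does not
depend on these two sections. For the robustness and idempotence of the
Weihrauch degree of $\LAY$, Pauly, Fouch\'e, and Davie~\cite{PFD} have short
proofs, which we do not improve.

Besides Ku\v{c}era's powers, two ideas come from other parts of~\cite{HS}.
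Lemma~3.1 there constructs, in stages, an open set that contains all non-random
sequences but none of a sequence of small cones; the square $[S^2]$ does this
with no construction. The proof of Theorem~6.6 there uses a non-closed set to
refute exact layerwise computability. What we add is that these ideas, applied
to Example~\ref{ex-powers}, make the diagonalization unnecessary.

\section{Preliminaries}\label{sec-prelim}

\subsection{Algorithmic randomness}
We write $[\sigma]$ for the cone of sequences in $2^\omega$ extending the
string $\sigma$, and $[S]$ for $\bigcup_{\sigma\in S}[\sigma]$. Juxtaposition
denotes concatenation, and $\lambda$ is Lebesgue measure. The \emph{effectively
open} sets are the sets $[S]$ with $S$ c.e., and their complements are
\emph{effectively closed}.

An \emph{ML-test} is a sequence $\MP U=(\MP U_i)_{i\in\omega}$ of uniformly
effectively open sets with $\lambda(\MP U_i)\leq 2^{-i}$. It \emph{captures}
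the members of $\bigcap_i\MP U_i$. The sequences captured by no ML-test are
\emph{random} and form the set $\MLR$. A test $\MP U$ is \emph{universal} if it
captures all non-random sequences, and \emph{optimal} if each ML-test $\MP V$
admits a constant $c$ with $\MP V_{i+c}\subseteq\MP U_i$ for all $i$. For
universal $\MP U$ and random $X$, the \emph{randomness deficiency}
$\rd_{\MP U}(X)$ is the least $i$ with $X\notin\MP U_i$.

We use the following standard facts (see~\cite{DH}).
\begin{itemize}
\item Optimal ML-tests exist~\cite{ML}, and they are universal.
\item Every effectively open set is $[S]$ for some c.e.\ prefix-free $S$.
\item No computable sequence is random, and $\sigma X$ is random if and only if
$X$ is.
\end{itemize}

\subsection{Layerwise computability}
The notions below are those of~\cite{HR}, in the form used in~\cite{HS}, except
for exact layerwise computability, which was introduced in~\cite{HS}.

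\begin{Definition}
Let $\MP U$ be a universal ML-test, let $\MP A\subseteq 2^\omega$, and let $f$
be a function from $2^\omega$ to $2^\omega$ or to $\omega$.
\begin{itemize}
\item $\MP A$ is \emph{effectively $\lambda$-measurable} if there are uniformly
effectively closed sets $\MP C_i$ and uniformly effectively open sets $\MP O_i$
with $\MP C_i\subseteq\MP A\subseteq\MP O_i$ and
$\lambda(\MP O_i\setminus\MP C_i)\leq 2^{-i}$.
\item $\MP A$ is \emph{$\MP U$-layerwise semi-decidable} if there are uniformly
effectively open sets $\MP O_i$ with
$\MP A\setminus\MP U_i=\MP O_i\setminus\MP U_i$ for all $i$. It is
\emph{$\MP U$-layerwise decidable} if the same is also true of its complement.
\item $f$ is \emph{$\MP U$-layerwise computable} if a single Turing functional
computes $f(X)$ from $\la X,i\ra$ whenever $X\notin\MP U_i$. It is
\emph{exactly $\MP U$-layerwise computable} if a single Turing functional
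computes $f(X)$ from $\la X,\rd_{\MP U}(X)\ra$ whenever $X\in\MLR$.
\end{itemize}
\end{Definition}

Layerwise computability clearly implies exact layerwise computability for the
same test.

\section{Concatenation powers change layerwise computability}\label{sec-main}

\begin{Theorem}[{H\"olzl and Shafer~\cite[Theorem~4.1]{HS}}]\label{thm-main}
For some universal ML-test $\MP W$, some effectively $\lambda$-measurable set
$\MP A$ is not $\MP W$-layerwise decidable. In fact, $\MP W$ can be taken
nested and $\MP A$ effectively open, with $\MP A\setminus\MP W_0$ not closed.
\end{Theorem}

\begin{proof}
Let $S$ and $\MP W$ be as in Example~\ref{ex-powers}. The set $S$ is infinite,
since otherwise $[S]$ would be a closed set containing all computable
sequences, hence all of $2^\omega$. So from an enumeration of $S$ we can
compute members $\tau_0,\tau_1,\ldots$ of $S$ with
$0<|\tau_0|<|\tau_1|<\cdots$. Put
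\[
\MP A=\bigcup_{m\in\omega}[\tau_m].
\]
This set is effectively open. It contains the clopen set
$\MP C_i=\bigcup_{m<i}[\tau_m]$, and
$\lambda(\MP A\setminus\MP C_i)\leq\sum_{m\geq i}2^{-m-1}=2^{-i}$. Thus $\MP A$
is effectively $\lambda$-measurable.

Fix $Y\notin[S]$. As $S$ is prefix-free, the only member of $S$ with which
$\tau_mY$ begins is $\tau_m$, and no member of $S$ follows it. Hence
\begin{equation}\label{eq-key}
\tau_mY\notin[S^2]=\MP W_0\quad\text{for every }m.
\end{equation}
So the cones $[\tau_m]$ are pairwise disjoint, they cover
$\MP A\setminus\MP W_0$, and each of them meets it. This cover has no finite
subcover, so $\MP A\setminus\MP W_0$ is not closed.

If $\MP A$ were $\MP W$-layerwise decidable, its complement would agree outside
$\MP W_0$ with an open set $\MP O$. But then
$\MP A\setminus\MP W_0=2^\omega\setminus(\MP O\cup\MP W_0)$ would be closed.
\end{proof}

We keep $\MP W$, $\MP A$, $\MP C_i$, $\tau_m$, and $Y$ fixed from now on. By
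the measure estimate in the proof, the sets
\[
\MP V_i=\MP A\setminus\MP C_i=\bigcup_{m\geq i}[\tau_m]
\]
form an ML-test.

\begin{Corollary}[{\cite[Corollary~4.2 and Theorem~4.10]{HS}}]\label{cor-depends}
The function $\chi_{\MP A}$ is $\MP U$-layerwise computable for every optimal
$\MP U$, but it is not even exactly $\MP W$-layerwise computable. Hence both
layerwise computability and exact layerwise computability depend on the
universal ML-test.
\end{Corollary}

\begin{proof}
Choose $c$ with $\MP V_{i+c}\subseteq\MP U_i$ for all $i$. For
$X\notin\MP U_i$, we have $X\in\MP A$ if and only if $X\in\MP C_{i+c}$, and the
latter is decidable from $\la X,i\ra$.

On the closed set $2^\omega\setminus\MP W_0$, the deficiency $\rd_{\MP W}$ is
constantly $0$. An exactly $\MP W$-layerwise computable function is therefore
computable, and so continuous, on this set. The function $\chi_{\MP A}$ is not
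continuous there, because $\MP A\setminus\MP W_0$ is not closed.
\end{proof}

\begin{Remark}
The two proofs of Theorem~\ref{thm-main} give different kinds of examples. In
the construction of~\cite{HS} one can arrange that each component of the test
contains a component of an optimal test, although the theorem does not assert
this. Our $\MP W$ does not have that property, by Corollary~\ref{cor-noinclusion}
below. Instead, its failure is topological and confined to one fixed layer, so
no oracle makes $\MP A$ layerwise decidable with respect to $\MP W$.
\end{Remark}

\section{Inclusions between components of tests}\label{sec-nonoptimal}

Every component of an optimal test contains a component of any other ML-test,
and the index of such a component can be computed. For universal tests, both
assertions can fail.

\begin{Corollary}[{\cite[Theorem~3.2]{HS}}]\label{cor-noinclusion}
No component of the ML-test $\MP V$ is contained in the component $\MP W_0$ of
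the universal ML-test $\MP W$.
\end{Corollary}

\begin{proof}
By~\eqref{eq-key}, $\tau_jY\in\MP V_j\setminus\MP W_0$ for every $j$.
\end{proof}

Since $\MP W$ covers none of the cones $[\tau_m]$, we can code information by
choosing which of them to add to it.

\begin{Theorem}[{\cite[Theorem~3.4]{HS}}]\label{thm-jump}
There are a universal ML-test $\MP W'$ and an ML-test $\MP V'$ such that
\begin{enumerate}[(i)]
\item for every $i$ there is a $j$ with $\MP V'_j\subseteq\MP W'_i$, and
\item every function $f$ with $\MP V'_{f(i)}\subseteq\MP W'_i$ for all $i$
computes $0''$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Let $(\varphi_i)_{i\in\omega}$ be the usual list of partial computable
functions. Define uniformly c.e.\ sets by $E_{i,j}=\emptyset$ for $j\leq i$ and
\[
E_{i,i+1}=\operatorname{dom}\varphi_i,\qquad
E_{i,i+2+n}=\{k:\varphi_i(n)\text{ does not halt within $k$ steps}\}.
\]
Using the Cantor pairing function, for which $\la j,k\ra\geq j$, put
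\[
\MP V'_j=\bigcup_{k\in\omega}[\tau_{\la j,k\ra}],\qquad
\MP W'_i=\MP W_i\cup\bigcup_{j\in\omega}\,\bigcup_{k\in E_{i,j}}
[\tau_{\la j,k\ra}].
\]
Then $\MP V'_j\subseteq\MP V_j$ and
$\MP W_i\subseteq\MP W'_i\subseteq\MP W_i\cup\MP V_{i+1}$, and the last set has
measure at most $2^{-i-2}+2^{-i-1}$. So both sequences are ML-tests, and
$\MP W'$ is universal.

The sequence $\tau_{\la j,k\ra}Y$ avoids $\MP W_i\subseteq\MP W_0$
by~\eqref{eq-key}, so it belongs to $\MP W'_i$ only if $k\in E_{i,j}$. Hence
$\MP V'_j\subseteq\MP W'_i$ if and only if $E_{i,j}=\omega$. If $\varphi_i$ is
total, this holds just for $j=i+1$. Otherwise it holds just for those $j=i+2+n$
for which $\varphi_i(n)$ diverges. This proves~(i). It also shows, for $f$ as
in~(ii), that $\varphi_i$ is total exactly when $f(i)=i+1$. The set of indices
of total functions has degree $0''$, so~(ii) follows.
\end{proof}

\section{Weihrauch reducibility to $\LAY$ is more permissive}\label{sec-LAY}

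For a universal ML-test $\MP T$, the problem $\LAY_{\MP T}$ asks, given a
random sequence, for the index of a component of $\MP T$ that it avoids. For a
function $g$ on $\MLR$, the Weihrauch reduction $g\leqW\LAY_{\MP T}$ means that
there are Turing functionals $\Phi$ and $\Psi$ such that, for all $X\in\MLR$,
the sequence $\Phi(X)$ is random and $\Psi(\la X,k\ra)=g(X)$ whenever
$\Phi(X)\notin\MP T_k$.

The first lemma is the padding argument of \cite[Theorem~5.4]{HS} and
\cite[Theorem~3.3]{PFD}. We include its proof for completeness.

\begin{Lemma}\label{lem-padding}
Let $\MP T$ be a universal ML-test and let $g\colon\MLR\to\omega$. Suppose that
$g(X)=\lim_s g_s(X)$ for all $X\in\MLR$, where $g_s(X)\in\omega$ is uniformly
computable from $X$ and $s$. Then $g\leqW\LAY_{\MP T}$.
\end{Lemma}

\begin{proof}
Write $\Phi(X)$ in stages. At stage $s$, if $g_{s+1}(X)\neq g_s(X)$, append
zeros until the cone of the output so far is seen to lie in
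$\MP T_0\cap\cdots\cap\MP T_s$. This terminates because an eventually zero
sequence is not random. In either case, finish the stage by appending $X(s)$.
Padding occurs finitely often, so $\Phi(X)$ shares a tail with $X$ and is
random. If $\Phi(X)\notin\MP T_k$, then there was no padding at any stage
$s\geq k$, so $g(X)=g_k(X)$.
\end{proof}

The second lemma is proved in~\cite{HS} by a construction in which cones are
repeatedly replaced. It is quicker to cut the set at a rational value of its
distribution function.

\begin{Lemma}[{\cite[Lemma~6.5]{HS}}]\label{lem-cut}
Every effectively closed set $\MP P$ of positive measure meets some effectively
open set $\MP B$ in a set that is not closed.
\end{Lemma}

\begin{proof}
Fix a rational $q$ with $0<q<\lambda(\MP P)$, and put
\[
D(X)=\lambda\{Z\in\MP P:Z\leqlex X\},\qquad \MP B=\{X:D(X)<q\}.
\]
Let $(\MP P_n)_{n\in\omega}$ be a computable decreasing sequence of clopen sets
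with intersection $\MP P$. Then $D(X)$ is the infimum of the rationals
$\lambda\{Z\in\MP P_n:Z{\restriction}n\leqlex X{\restriction}n\}$, which are
computable from $X{\restriction}n$. So $\MP B$ is effectively open. It is also
downward closed in the lexicographic order, and it contains the least element
of $\MP P$ but not the greatest.

Suppose that $\MP B\cap\MP P$ is closed. Then it has a greatest element $X_0$,
while the closed set $\MP P\setminus\MP B$ has a least element $X_1$. No member
of $\MP P$ lies strictly between them, so $D(X_0)=D(X_1)$. This contradicts
$D(X_0)<q\leq D(X_1)$.
\end{proof}

\begin{Theorem}[{\cite[Theorem~6.6]{HS}}]
Let $\MP U$ and $\MP T$ be universal ML-tests. If $f$ is exactly
$\MP U$-layerwise computable, then $f{\restriction}\MLR\leqW\LAY_{\MP T}$. The
converse fails for the characteristic function of some effectively open set.
\end{Theorem}

\begin{proof}
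Let $\MP U_{i,s}$ be the clopen part of $\MP U_i$ enumerated by stage $s$. For
random $X$ we have $\rd_{\MP U}(X)=\lim_s\min\{i:X\notin\MP U_{i,s}\}$, so
$\rd_{\MP U}\leqW\LAY_{\MP T}$ by Lemma~\ref{lem-padding}. The first assertion
follows because the functional $\Psi$ of a reduction has access to $X$.

For the second, let $i$ be least such that $\MP P=2^\omega\setminus\MP U_i$ is
non-empty. Then $\MP P\subseteq\MLR$, and $\rd_{\MP U}$ is constantly $i$ on
$\MP P$. Moreover $\lambda(\MP P)>0$, since otherwise a computable subsequence
of its clopen approximations would be an ML-test capturing its members. Take
$\MP B$ from Lemma~\ref{lem-cut}. Applying Lemma~\ref{lem-padding} to an
enumeration of $\MP B$ gives
$\chi_{\MP B}{\restriction}\MLR\leqW\LAY_{\MP T}$. However, $\chi_{\MP B}$ is
discontinuous on $\MP P$, so, as in Corollary~\ref{cor-depends}, it is not
exactly $\MP U$-layerwise computable.
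\end{proof}

\begin{thebibliography}{9}

\bibitem{BM}
L.~Bienvenu and J.~S. Miller,
\emph{Randomness and lowness notions via open covers},
Ann. Pure Appl. Logic \textbf{163} (2012), 506--518. arXiv:1303.4902.

\bibitem{DH}
R.~G. Downey and D.~R. Hirschfeldt,
\emph{Algorithmic Randomness and Complexity}, Springer, 2010.

\bibitem{HS}
R.~H\"olzl and P.~Shafer,
\emph{Universality, optimality, and randomness deficiency},
Ann. Pure Appl. Logic \textbf{166} (2015), 1049--1069.
Results are numbered as in arXiv:1409.8589.

\bibitem{HR}
M.~Hoyrup and C.~Rojas,
\emph{An application of Martin-L\"of randomness to effective probability
theory}, Mathematical Theory and Computational Practice, Lecture Notes in
Comput. Sci. 5635, Springer, 2009, 260--269.

\bibitem{Kucera}
A.~Ku\v{c}era,
\emph{Measure, $\Pi^0_1$-classes and complete extensions of PA},
Recursion Theory Week, Lecture Notes in Math. 1141, Springer, 1985, 245--259.

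\bibitem{ML}
P.~Martin-L\"of,
\emph{The definition of random sequences},
Information and Control \textbf{9} (1966), 602--619.

\bibitem{Miyabe}
K.~Miyabe,
\emph{The difference between optimality and universality},
Log. J. IGPL \textbf{20} (2012), 222--234.

\bibitem{PFD}
A.~Pauly, W.~Fouch\'e, and G.~Davie,
\emph{Weihrauch-completeness for layerwise computability},
Log. Methods Comput. Sci. \textbf{14} (2018), no.~2:11, 1--15.
arXiv:1505.02091.

\end{thebibliography}

\end{document}
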